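\documentclass[a4paper,runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{cite}
\usepackage{times}

\renewenvironment{proof}
{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sefe}{{\sc Sefe}}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Simultaneous Embeddings with\\ Few Bends and Crossings in Polynomial Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Simultaneous Embeddings in Polynomial Area}
\institute{}
\maketitle

\begin{abstract}
Two planar graphs have a \emph{simultaneous embedding with fixed edges} (\sefe) if each can be drawn without crossings so that the vertices and edges they share look the same in both drawings. Until now one had to choose between a \sefe\ with a constant number of bends per edge and a \sefe\ of polynomial area. We show that both can be had at once. Every \sefe\ of two graphs with $n$ vertices in total can be redrawn (1)~on a grid of polynomial size, with straight common edges, at most six bends per edge, and at most sixteen crossings per edge pair, and (2)~on an $O(n)\times O(n)$ grid, which is optimal, with at most ten bends per edge and all crossings at right angles. The first result answers questions of Chan et al.\ (GD'14) and of Frati, Hoffmann, and Kusters (GD'15).
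\end{abstract}

\section{Introduction}\label{se:introduction}

Consider two planar graphs $R$ and $B$, and let $C$ be the graph formed by the vertices and edges that belong to both. We call the elements of $C$ \emph{common} and all others \emph{exclusive}. Exclusive edges are \emph{red} if they belong to $R$ and \emph{blue} if they belong to $B$. A \emph{simultaneous embedding with fixed edges} (\sefe) is a drawing of $R\cup B$ in which every crossing is between a red edge and a blue edge.

The study of simultaneous embeddings, begun by Brass et al.~\cite{brass}, is motivated by the task of displaying two relations on the same objects, or two states of a changing network; see~\cite{survey} for a survey. Much of the work has concerned the existence of a \sefe. Fink, Pfretzschner, and Rutter~\cite{fpr} have recently shown that this can be decided in polynomial time. What remains is to turn a \sefe, which is a topological object, into a picture that one can read.

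Straight-line edges are too much to ask for, even for two trees~\cite{geyer} or a tree and a path~\cite{angelini}. One therefore draws edges as polygonal curves and tries to keep three quantities small: the number of bends per edge, the number of crossings between two edges, and the size of a grid that contains all vertices and bends. If a common edge may be drawn differently in the two graphs, all three can be controlled together. Erten and Kobourov~\cite{ek} obtain three bends per edge on a polynomial grid. Bekos et al.~\cite{bekos} obtain six bends per edge on an $O(n)\times O(n)$ grid, with right-angle crossings.

With fixed edges, the known results for general pairs of graphs fall into two groups. Chan et al.~\cite{chan} construct a \sefe\ on a polynomial grid with $24$ crossings per edge pair, but with a linear number of bends per edge. Grilli et al.~\cite{grilli} achieve nine bends per edge, and Frati, Hoffmann, and Kusters~\cite{fhk} achieve six bends per edge and sixteen crossings per edge pair, but neither construction has a polynomial area bound. Chan et al.\ ask whether nine bends and $24$ crossings are possible on a reasonable grid. Frati et al.\ ask whether six bends and sixteen crossings are possible in polynomial area.

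The obstacle is nesting. A face of $C$ can contain other components of $C$, whose faces contain further components, and so on to linear depth. The construction in~\cite{fhk} draws each component inside a small disk in the surrounding face. Even a constant shrinking factor per level leads to exponential area.

\subsubsection{Contribution.} We answer both questions in the affirmative. Let $R$ and $B$ have $n$ vertices in total. We prove that every \sefe\ of $R$ and $B$ is equivalent to each of the following.
\begin{enumerate}
\item A \sefe\ on an $n^{O(1)}\times n^{O(1)}$ grid in which common edges are straight, exclusive edges have at most six bends, and two edges cross at most sixteen times (Theorem~\ref{th:poly}).
\item A \sefe\ on an $O(n)\times O(n)$ grid in which common edges have at most two bends, exclusive edges have at most ten bends, and all crossings are at right angles (Theorem~\ref{th:quad}). This area is asymptotically optimal.
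\end{enumerate}
Both constructions take polynomial time once a \sefe\ is given. The exponent in the first result is large, and we make no attempt to optimize it.

We use several known ideas. Ordering the vertices along one axis for $R$ and along the other for $B$ goes back to~\cite{brass,ek}. From~\cite{fhk} we take the \emph{antennas}, the routing along a curve around a spanning tree, and the use of chords of a convex curve. Weighted Schnyder drawings appear in~\cite{dhandapani,fz}. The main new ingredient is a way of nesting one component in another so that its area is at least the fourth power of its relative weight, with essentially no further loss. These factors telescope, so the depth of the nesting does not matter. To make this possible we replace the two coordinate directions by two pencils of lines, centered at points of the face that are far apart.

Section~\ref{se:preliminaries} fixes terminology and states the tools we need. Section~\ref{se:ports} contains the topological part, which the two constructions share. Sections~\ref{se:poly} and~\ref{se:quad} prove the two results, and Section~\ref{se:conclusions} lists open problems.

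\section{Preliminaries}\label{se:preliminaries}

The \emph{rotation system} of a drawing records the circular order of the edges at each vertex. Two \sefe s are \emph{equivalent} if they have the same rotation system and induce the same planar embedding of $R$ and the same planar embedding of $B$. A drawing is \emph{on a grid} if its vertices and bends are grid points. A matching on a circular sequence is \emph{non-crossing} if no two of its pairs alternate.

A rational number is \emph{short} if its numerator and denominator have absolute value $n^{O(1)}$, where the constant in the exponent does not depend on the input. A point is short if its coordinates are. We use three facts.
\begin{enumerate}[(P1)]
\item A bounded number of arithmetic operations on short numbers gives a short number. So does a sum of $O(n)$ short integers.
\item Two disjoint points, segments, or triangles with short vertices have distance at least $n^{-O(1)}$, because their squared distance is a positive short number.
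\item Suppose that the coordinates of some points are rational functions of a parameter $\eps$, of bounded degree and with short coefficients. If the segments and triangles spanned by these points have a certain intersection pattern for all sufficiently small $\eps>0$, then they have it for $\eps=n^{-c}$, where $c$ is a suitable constant.
\end{enumerate}
Fact (P3) holds because the pattern is determined by the signs of polynomials in $\eps$ of bounded degree with short coefficients. On $(0,n^{-c}]$, such a polynomial has the sign of its lowest nonzero coefficient.

We also need Felsner's extension~\cite{felsner} of Schnyder's drawing method~\cite{schnyder}. Let $G$ be a $3$-connected plane graph with three marked vertices $a_1,a_2,a_3$ on its outer cycle. A Schnyder wood of $G$ associates with every vertex $v$ three regions, which partition the bounded faces into sets $\F_1(v),\F_2(v),\F_3(v)$. They have the following properties~\cite{felsner}.
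\begin{enumerate}[(S1)]
\item If $u$ is incident to a face in $\F_i(v)$, then $\F_i(u)\subseteq\F_i(v)$.
\item If $u$ and $v$ are adjacent, then one of $\F_i(u)$ and $\F_i(v)$ contains the other.
\item For a bounded face $g$, let $I_i(g)$ be the set of vertices $v$ of $g$ with $g\in\F_i(v)$. Then $I_1(g),I_2(g),I_3(g)$ are three non-empty paths along the boundary of $g$.
\item Placing each $v$ at barycentric coordinates proportional to $(|\F_1(v)|,|\F_2(v)|,|\F_3(v)|)$ gives a plane straight-line drawing of $G$ with convex faces. Its outer cycle is the boundary of the reference triangle, with corners $a_1,a_2,a_3$.
\end{enumerate}

\section{Ports and Matchings}\label{se:ports}

Fix a \sefe\ of $R$ and $B$. In this section we split it into one plane graph for each component of $C$, and into four non-crossing matchings, two per color, for each bounded face of $C$.

\subsubsection{Step~1: Augmentation.} We make every exclusive vertex common, by adding it to the other graph as an isolated vertex. We enclose the drawing in a triangle of three new common edges. Then we add exclusive edges inside the triangle until $R$ and $B$ are both connected. If a red and a blue edge now have the same endvertices, they remain two different edges.

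From now on $n$ is the number of vertices of the augmented instance, which has $O(n)$ edges. Since $R$ and $B$ are connected, any \sefe\ with the same rotation system and the same outer triangle is equivalent to the given one. Deleting the added elements from it solves the original instance.

Each bounded face $f$ of $C$ is incident to one component $K$ of $C$ that surrounds it, and possibly to further components, the \emph{holes} of $f$. We call $f$ a \emph{child} of $K$, and the holes the children of $f$. We also refer to them as holes of $K$. This defines a rooted tree with $O(n)$ nodes, whose root is the outer triangle. Let $W(\mu)$ be the number of nodes in the subtree of a node $\mu$. Thus $W(\mu)$ is one more than the sum of the values $W$ of the children of $\mu$.

\subsubsection{Step~2: Ports.} Take a closed neighborhood of $C$ that is so thin that it contains no crossing and meets each exclusive edge only in two end pieces. These pieces are the \emph{antennas}. The boundary of the neighborhood consists of closed curves, which we call \emph{circles}. There is one circle for each incident pair of a component and a face of $C$. Each antenna ends on a circle, in a \emph{port}, and both inherit the color of their edge.

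We orient the circles so that the neighborhood is on their right. The outer circle of a component then runs clockwise, and its other circles run counter-clockwise. A \emph{cut} of a circle is a point on it that is not a port.

\subsubsection{Step~3: Matchings.} Let $f$ be a bounded face of $C$. Denote by $c_0$ the circle in $f$ that belongs to the parent of $f$, and by $c_1,\dots,c_k$ the outer circles of the holes $K_1,\dots,K_k$ of $f$. The next lemma is a variant of the Hamiltonian augmentation in~\cite{fhk}.

\begin{lemma}\label{le:matchings}
Fix a color and a cut on each of $c_0,\dots,c_k$. There are a circular sequence $\sigma$, consisting of the ports of that color on $c_0,\dots,c_k$ and of additional symbols called \emph{gates}, a non-crossing perfect matching $M$ on $\sigma$, and a non-crossing perfect matching $M'$ on the gates, such that:
\begin{itemize}
\item the ports of each circle $c_i$ form a contiguous block of $\sigma$, in the order in which they follow the cut along $c_i$; and
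\item the paths of $M\cup M'$ correspond to the edges of that color in $f$, and the two ports $p,p'$ of an edge are joined either by $pp'\in M$, or by $pg\in M$, $gg'\in M'$, and $g'p'\in M$ for two gates $g,g'$.
\end{itemize}
Every gate lies on one of these paths.
\end{lemma}
\begin{proof}
Suppose that the color is red, and work on the sphere. The circles $c_0,\dots,c_k$ bound disjoint disks $D_0,\dots,D_k$ on their right. The red edges in $f$, without their antennas, are disjoint arcs between these disks. Each disk contains a vertex and $R$ is connected, so some of the arcs form a spanning tree on the disks.

Let $U$ be a thin closed neighborhood of the disks and the tree arcs. It is a disk. Every other arc meets $U$ in two end pieces, and we let the gates be the points where these arcs cross $\partial U$. For each $i$, remove from $U$ the disk $D_i$ together with a narrow channel that leads from $\partial U$ to the cut of $c_i$ and avoids the arcs. The closure $U'$ of what remains is again a disk.

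Let $\sigma$ be the order of the ports and gates along $\partial U'$, traversed with $U'$ on the left. This traversal runs once around each $c_i$, from its cut and in its direction. The pieces of the arcs inside $U'$ define $M$, and the pieces outside $U$ define $M'$. Each of the two families consists of disjoint curves in a disk, so both matchings are non-crossing.
\end{proof}

\subsubsection{Step~4: Skeletons.} For every component $K$ of $C$ we define a plane graph $K^*$, its \emph{skeleton}. Start with $K$, its antennas, and its circles, where the ports are vertices. Add three dummy antennas with dummy ports to each circle, so that every circle is a cycle of a simple connected graph and bounds a face. Between two consecutive ports of the outer circle, insert three vertices $a_1,a_3,a_2$ in this order. From now on, \emph{the cut of the outer circle is $a_3$}.

Finally, triangulate each face that is not bounded by a circle as follows. If its boundary walk is $v_1,\dots,v_m$, insert a cycle $u_1,\dots,u_m$ and a vertex $o$, and join each $u_j$ to $v_j$, to $v_{j+1}$, and to $o$.

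\begin{lemma}\label{le:skeleton}
The skeleton $K^*$ is $3$-connected and has $O(n)$ vertices.
\end{lemma}
\begin{proof}
The graph is simple and connected, and its size is linear in the size of $K$ and the number of its antennas. Every face is bounded by a triangle or by a circle. The circles are pairwise disjoint induced cycles, and each of the new triangles has a vertex that is on no circle. Hence two faces share nothing, one vertex, or one edge. A plane graph whose faces are bounded by cycles that meet in this way is $3$-connected~\cite{mt}.
\end{proof}

\section{Six Bends in Polynomial Area}\label{se:poly}

We draw each component $K$, with all its descendants, inside a triangle $T_K$. In Step~1 we draw the skeleton of $K$ so that each child $f$ of $K$ gets a convex polygon whose size reflects $W(f)$. In Step~2 we choose a red and a blue \emph{focus} in this polygon. In Step~3 we place the triangles of the holes of $f$ so that each focus sees them in the order required by Lemma~\ref{le:matchings}. In Step~4 we draw the exclusive edges, and in Step~5 we round the drawing to a grid.

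Steps~1--4 are carried out for each $K$ in the \emph{frame of $K$}, which is the affine coordinate system in which $T_K$ is the standard triangle. The word ``short'' refers to this frame. For the root, the frame is the coordinate system of the plane.

\subsubsection{Step~1: Weighted skeletons.} We first show that a heavy face of a weighted Schnyder drawing is large. It is essential that the bound has no constant factor.

\begin{lemma}\label{le:weighted}
Let $G$ be a $3$-connected plane graph with marked outer vertices $a_1,a_2,a_3$. Give its bounded faces positive weights $\omega(g)$ with sum $1$, and place each vertex $v$ at barycentric coordinates $v_i=\sum_{g\in\F_i(v)}\omega(g)$ in a triangle $T$. This is a plane straight-line drawing of $G$ with convex faces, and its outer cycle is $\partial T$, with corners $a_1,a_2,a_3$. For every bounded face $g$, any vertices $x\in I_1(g)$, $y\in I_2(g)$, and $z\in I_3(g)$ span a triangle of area at least $\omega(g)^2\area(T)$.
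\end{lemma}
\begin{proof}
Let $u$ and $v$ be vertices of $g$ with $v\in I_i(g)$. By (S1), $\F_i(u)\subseteq\F_i(v)$. If $u\in I_i(g)$, the two sets are therefore equal. Otherwise $g$ belongs to $\F_i(v)$ but not to $\F_i(u)$. So all vertices of $I_i(g)$ have the same $i$-th coordinate $A_i$, and
\begin{equation}\label{eq:gap}
u_i\le A_i-\omega(g)\qquad\text{for every vertex $u\notin I_i(g)$ of $g$.}
\end{equation}
Hence $I_i(g)$ lies in the relative interior of the $i$-th side of the triangle defined by the three inequalities $u_i\le A_i$.

By (S2), the sign of $u_i-v_i$ along an edge $uv$ does not depend on the weights. For equal weights, (S4) shows that the boundary of $g$ visits the vertices on each of the three sides in the order in which they lie along that side. The same is then true for all weights. So $g$ is a convex polygon with the same orientation as in (S4). Likewise, a coordinate that vanishes in (S4) vanishes for all weights, so the outer cycle still traverses $\partial T$ once. A piecewise linear map of a disk that preserves the orientation of every cell and maps the boundary homeomorphically onto $\partial T$ is injective, by the usual degree argument. Thus the drawing is plane.

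For the area bound, put
\[
\begin{array}{lll}
p=x_1-y_1,\quad & q=y_2-x_2,\quad & r=z_3-x_3,\\
p'=x_1-z_1,\quad & q'=y_2-z_2,\quad & r'=z_3-y_3 .
\end{array}
\]
By~\eqref{eq:gap}, these six numbers are at least $\omega(g)$. Since the coordinates of each point sum to $1$, we have $q+r=p+r'=p'+q'$. The signed area of $xyz$, relative to that of $T$, is the determinant of the first two coordinates of $y-x$ and $z-x$. It equals
\[
pq'+p'q-pq\;=\;pr+p'(q-p)\;=\;qr'+q'(p-q).
\]
If $q\ge p$, the second expression is at least $\omega(g)^2$. Otherwise the third one is.
\end{proof}

Let $N=O(n)$ bound the number of faces of every skeleton. In $K^*$, give weight $1+N\cdot W(f)$ to the face bounded by the circle of a child $f$, and weight $1$ to every other bounded face. The total is at most $N\cdot W(K)$. After normalization, the face of $f$ therefore has weight at least $W(f)/W(K)$.

We draw $K^*$ in $T_K$ by Lemmas~\ref{le:skeleton} and~\ref{le:weighted}, preserving its orientation. All its vertices are short. The edges of $K$ and its antennas are straight, and the ports of its outer circle lie in the relative interior of the side $a_1a_2$ of $T_K$.

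\subsubsection{Step~2: Foci.} Fix a child $f$ of $K$. Its circle $c_0$ is now the boundary of a convex polygon $H$.

\begin{lemma}\label{le:foci}
There are two distinct edges $e_R,e_B$ of $c_0$ and a triangle $\Delta$ in the interior of $H$, with short corners $F_R,F_B,O$, such that:
\begin{enumerate}[(i)]
\item $\area(\Delta)\ge(1-1/n)^2\,(W(f)/W(K))^4\area(T_K)$; and
\item every ray from $F_R$ (from $F_B$) through another point of $\Delta$ leaves $H$ through the relative interior of $e_R$ (resp.\ of $e_B$).
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_1,I_2,I_3$ be the paths into which (S3) divides $c_0$. Let $e_R=yz_R$ be the edge of $c_0$ with $y\in I_2$ and $z_R\in I_3$. Let $e_B=xz_B$ be the edge with $x\in I_1$ and $z_B\in I_3$. Then $Q=xyz_Rz_B$ is a convex quadrilateral, or a triangle if $z_R=z_B$. Let $q$ be the common point of the segments $xz_R$ and $yz_B$. Since $|xq|/|xz_R|=\area(xyz_B)/\area(Q)$, Lemma~\ref{le:weighted} gives
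\[
\area(xyq)=\frac{\area(xyz_R)\area(xyz_B)}{\area(Q)}\ge\Bigl(\frac{W(f)}{W(K)}\Bigr)^4\area(T_K).
\]
Shrink $xyq$ about its centroid by the factor $1-1/n$. Let $\Delta$ be the result, and let $F_R,F_B,O$ be the images of $x,y,q$. This proves~(i).

The point $F_R$ is interior to the triangle $xyz_R$. The direction of a ray from $F_R$ through $\Delta$ is a non-negative combination of $y-x$ and $z_R-x$. Such a ray leaves $xyz_R$ through the relative interior of the side $yz_R=e_R$. The argument for $F_B$ is symmetric.
\end{proof}

We call $F_R$ and $F_B$ the red and the blue \emph{focus}. We apply Lemma~\ref{le:matchings} for red with the cut of $c_0$ in the interior of $e_R$, and for blue with the cut of $c_0$ in the interior of $e_B$. Denote the resulting sequences by $\sigma_R$ and $\sigma_B$. Read from the end of the block of $c_0$, each of them orders the holes of $f$ and the gates of its color.

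\subsubsection{Step~3: Holes.} For $s,t\in(0,1)$, let $\varphi(s,t)$ be the point of $\Delta$ whose barycentric coordinates with respect to $(O,F_B,F_R)$ are proportional to
\[
(1,\xi,\eta),\qquad\text{where}\quad \xi=\frac{s}{1-s}\quad\text{and}\quad\eta=\frac{t}{1-t}.
\]
The map from $(\xi,\eta)$ to this point is projective. It sends the positive quadrant onto the interior of $\Delta$, vertical lines to lines through $F_R$, and horizontal lines to lines through $F_B$.

We give each hole $K_i$ two intervals in $(0,1)$, an $s$-interval and a $t$-interval, both of length $W(K_i)/W(f)$. The $s$-intervals are pairwise disjoint. They are arranged so that a ray that turns counter-clockwise about $F_R$ meets them in the order given by $\sigma_R$. Their lengths sum to $1-1/W(f)$, and we divide the remainder equally among the $k+1$ gaps. The $t$-intervals are arranged in the same way, using $F_B$ and $\sigma_B$.

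If $K_i$ has the intervals $[s_0,s_1]$ and $[t_0,t_1]$, let $T_{K_i}$ be the triangle with corners $\varphi(s_0,t_0)$, $\varphi(s_1,t_0)$, and $\varphi(s_0,t_1)$. These are short points. We choose the frame of $K_i$ so that it preserves orientation and puts the vertex $a_3$ of $K_i^*$ at $\varphi(s_0,t_0)$.

In the $(\xi,\eta)$-plane, $T_{K_i}$ is a right triangle with axis-parallel legs, and the ports of $c_i$ lie on its hypotenuse. Both foci lie strictly on the far side of the line through the hypotenuse.

\begin{lemma}\label{le:area}
For every component $K$, the area of $T_K$ is $\Omega(n^{-4})$.
\end{lemma}
\begin{proof}
Consider $T_{K_i}$ as above and put $\lambda=W(K_i)/W(f)$. Let $\xi_j$ and $\eta_j$ correspond to $s_j$ and $t_j$. The determinant formula for areas in barycentric coordinates gives
\[
\frac{\area(T_{K_i})}{\area(\Delta)}=
\frac{(\xi_1-\xi_0)(\eta_1-\eta_0)}{(1+\xi_0+\eta_0)(1+\xi_1+\eta_0)(1+\xi_0+\eta_1)}.
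\]
The numerator is $\lambda^2/\bigl((1-s_0)(1-s_1)(1-t_0)(1-t_1)\bigr)$. In the denominator we use $1+\xi+\eta\le(1+\xi)(1+\eta)=1/((1-s)(1-t))$. So the ratio is at least $\lambda^2(1-s_0)(1-t_0)\ge\lambda^4$. Together with Lemma~\ref{le:foci}(i), this yields
\[
\frac{\area(T_{K_i})}{W(K_i)^4}\ge\Bigl(1-\frac1n\Bigr)^2\,\frac{\area(T_K)}{W(K)^4}.
\]
A path from the root contains at most $n$ components, and $(1-1/n)^{2n}\ge1/16$. The root has area $1/2$ and weight $O(n)$, and the claim follows.
\end{proof}

\subsubsection{Step~4: Exclusive edges.} We next place the gates of $f$. A \emph{spoke} is a segment from a focus to a port or gate of the same color in $f$. A \emph{chord} is a segment between two gates that are matched in $M'$.

\begin{lemma}\label{le:gates}
The gates can be placed at short points such that:
\begin{enumerate}[(i)]
\item the spokes at $F_R$ (at $F_B$) have distinct directions, and their counter-clockwise order is $\sigma_R$ (resp.\ $\sigma_B$);
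\item apart from its port, if it has one, every spoke lies in the interior of $H$ and misses the triangles of all holes; and
\item the chords of both colors are pairwise disjoint, lie in the interior of $H$, miss the triangles of all holes, and meet the spokes of both colors only in common endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue for red; blue is symmetric. Give the red gates distinct short values of $s$ in the gaps between the $s$-intervals, in the order prescribed by $\sigma_R$. Each value determines a ray from $F_R$, and the gate will be placed on this ray.

By Lemma~\ref{le:foci}(ii), the directions from $F_R$ into $\Delta$ lie strictly between the directions to the two ends of $e_R$, where $c_0$ has its red cut. The circle $c_0$ runs counter-clockwise around $F_R$. The ports of a circle $c_i$, with $i\ge1$, run clockwise along the hypotenuse of $T_{K_i}$, so from $F_R$ they appear in counter-clockwise order. This proves~(i).

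A spoke to $c_0$ meets $\Delta$ only in $F_R$. A spoke to a gate has a value of $s$ outside all $s$-intervals. A spoke to $c_i$ stays within the $s$-interval of $K_i$ and reaches the hypotenuse from outside. This proves~(ii), wherever on its ray in the interior of $H$ each gate is placed.

For~(iii), let $e_R=yz_R$. The ray of a gate meets $e_R$ in a point $w=(1-\tau)y+\tau z_R$ with $0<\tau<1$. Place the gate at
\[
F_R+\frac{w-F_R}{h},\qquad\text{where}\quad h=1+\eps\,\tau(1-\tau).
\]
The pairs $(\tau,h)$ are projective coordinates for the triangle spanned by $F_R$ and $e_R$, minus $F_R$. In these coordinates the gates lie on a concave parabola, their spokes are vertical rays going up, and the chords lie below the parabola. Since $M'$ is non-crossing, the red chords are pairwise disjoint. They meet the spokes of red gates only in common endpoints.

Use the same $\eps$ for blue, and let $\eps\to0$. The red chords converge to segments in the relative interior of $e_R$. These segments are disjoint from the triangles of the holes, from all spokes to ports, and from the limits of the blue chords and of the spokes of blue gates. So (iii) holds for all sufficiently small $\eps$. By (P3), it holds for a short value of $\eps$.
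\end{proof}

Every exclusive edge in $f$ is now represented by antennas, spokes, and possibly a chord. The only remaining defect is that all edges of one color pass through the same focus. The next lemma pulls them apart without adding bends.

\begin{lemma}\label{le:focus}
Let $F$ and $p_1,\dots,p_m$ be short points, where $m=O(n)$ and the directions $d_i=p_i-F$ are distinct and in counter-clockwise order. Let $M$ be a non-crossing perfect matching on $1,\dots,m$. There are short vectors $b_e$, for $e\in M$, such that for all sufficiently small $\eps>0$ the paths $(p_i,\,F+\eps b_e,\,p_j)$, for $e=\{i,j\}\in M$, are simple and pairwise disjoint.
\end{lemma}
\begin{proof}
Take $F$ as the origin. For $e=\{i,j\}$ with $i<j$, let $S_e$ be the closed sector swept counter-clockwise from $d_i$ to $d_j$. Any two of these sectors are nested or share only the origin, so they form a forest under inclusion.

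Choose a short integer vector $v_e$ such that $S_e+v_e$ lies in the interior of $S_e$. If the angle of $S_e$ is less than $\pi$, a positive multiple of $d_i+d_j$ will do. If it is greater than $\pi$, take a negative multiple, and if it equals $\pi$, take an inner normal. Let $b_e$ be the sum of the vectors $v_{e'}$ over all $e'$ with $S_{e'}\supseteq S_e$. It is short by (P1).

If $e'$ is the parent of $e$ in the forest, then $S_e+b_e$ lies in the interior of $S_e+b_{e'}$, and hence in the interior of $S_{e'}+b_{e'}$. The same inclusion shows that siblings have disjoint translates, and so do two roots. Therefore the boundaries of the sectors $S_e+b_e$ are pairwise disjoint.

After scaling by $1/\eps$, the segment from $\eps b_e$ to $p_i$ is contained in the ray $\{b_e+\theta(d_i-\eps b_e):\theta\ge0\}$. Suppose that two such rays, from different pairs of $M$, intersect for a sequence of values $\eps\to0$. If the intersection points stay bounded, they accumulate at a common point of two of the disjoint boundaries. If they do not, two of the vectors $d_i$ have the same direction. Both are impossible. Finally, the two segments of one pair have different directions for small $\eps$, so each path is simple.
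\end{proof}

We apply Lemma~\ref{le:focus} at each focus, to the matching $M$ of its color, and replace the spokes by the resulting segments. We still call them spokes. As $\eps\to0$ they converge to the old ones. An old spoke touches $\partial H$, the triangle of a hole, or a chord only at its own endpoint, and it is not collinear with the side or chord that it touches. So properties (ii) and (iii) of Lemma~\ref{le:gates} persist for small $\eps$. By (P3), we can again choose $\eps$ short.

\subsubsection{Step~5: Rounding.} Carry out Steps~1--4 for all components and all their children. From each skeleton, keep only the component itself and the antennas of actual edges. Let $\Gamma_R$ consist of all common edges, all antennas and chords of both colors, and the red spokes. Define $\Gamma_B$ in the same way with the blue spokes.

What we drew for a face $f$ lies in its polygon $H$, and meets the skeletons of its parent and of its holes only in the ports to which it is attached. Hence $\Gamma_R$ and $\Gamma_B$ are plane straight-line graphs. Their \emph{nodes} are the vertices and bends of the drawing.

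\begin{lemma}\label{le:distance}
There is a $\rho\ge n^{-O(1)}$ such that, in each of $\Gamma_R$ and $\Gamma_B$, every node has distance at least $\rho$ from every other node and from every segment not incident to it.
\end{lemma}
\begin{proof}
Assign to a component $K$ its vertices, edges, antennas, and ports, as well as the remaining nodes and segments drawn in Step~4 for its children. These objects are short in the frame of $K$. The frame of a hole of $K$ is related to that of $K$ by an affine map with short coefficients. So the objects assigned to the holes of $K$ are also short in the frame of $K$, and so are the triangles of the holes of these holes.

Consider two objects as in the statement, and let $K$ be the deepest component whose subtree contains the components of both. Suppose that one of the objects is assigned neither to $K$ nor to a hole of $K$. Then it lies in $T_{K''}$, for a hole $K''$ of a hole $K'$ of $K$, and we replace it by $T_{K''}$. This triangle lies in the interior of $T_{K'}$. The other object avoids that interior, because it is assigned to $K$ or lies in the triangle of another hole of $K$.

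After at most two such replacements we have two disjoint objects that are short in the frame of $K$. By (P2), their distance in that frame is at least $n^{-O(1)}$. The triangle $T_K$ has bounded diameter and, by Lemma~\ref{le:area}, area $\Omega(n^{-4})$. So the affine map from the frame of $K$ to the plane multiplies every distance by at least $\Omega(n^{-4})$.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{th:poly}
Every \sefe\ of two graphs with $n$ vertices in total is equivalent to a \sefe\ on an $n^{O(1)}\times n^{O(1)}$ grid in which every common edge is a straight-line segment, every exclusive edge has at most six bends, and any two edges cross at most sixteen times.
\end{theorem}
\begin{proof}
There are $O(n)$ nodes. Let $L=O(n^2)$ exceed the number of pairs of nodes, and take a grid of spacing $\rho/(4L)$. Within distance less than $\rho/2$ of each node there is an $L\times L$ subgrid, and fewer than $L$ lines cannot cover it. So we can move the nodes one by one to distinct grid points, each by less than $\rho/2$, such that no three of them become collinear. The grid has side length $O(L/\rho)=n^{O(1)}$.

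Perform these moves simultaneously and linearly. By Lemma~\ref{le:distance}, no node of $\Gamma_R$ or $\Gamma_B$ ever touches another node or a non-incident segment of the same graph. So both graphs remain plane and keep their embeddings. The result is a \sefe\ in which only red spokes and blue spokes can cross. Its rotation system is that of the skeletons, and its outer triangle is unchanged. Hence it is equivalent to the given \sefe.

By Lemma~\ref{le:matchings}, an exclusive edge consists either of two antennas and two spokes, or of two antennas, four spokes, and a chord. It therefore has at most six bends. Two edges cross at most $4\cdot4=16$ times.
\end{proof}

\section{Right-Angle Crossings in Quadratic Area}\label{se:quad}

If common edges may bend as well, the same decomposition gives drawings of optimal area. We first construct a drawing with real coordinates in which vertices are boxes and all segments are horizontal or vertical. Nesting is harmless in such a drawing, because only the order of the coordinates matters.

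We process the components bottom-up. Each component is drawn, with all its descendants, in a rectangle. The antennas of its outer circle end vertically on the top side of this rectangle, and their order from left to right is the order in which they follow the cut.

\subsubsection{Step~1: Boxes.} Contract every circle of $K^*$ to a single vertex, its \emph{hub}, and discard the edges of the circles. The result is a loopless plane multigraph whose faces are bounded by cycles of length two or three. It is therefore $2$-connected. Let $t$ be the hub of the outer circle, and choose as outer face a face incident to $t$ at the position of the cut.

A $2$-connected plane graph with a vertex $t$ on its outer face has a \emph{visibility representation} with the same embedding and with $t$ on top~\cite{rt,tt}. In it, the vertices are disjoint horizontal bars, and each edge is a vertical segment that meets only the bars of its endvertices. The construction applies unchanged when there are parallel edges.

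Take such a representation, widen and thicken the bars slightly into boxes, and perturb the edges so that their $x$-coordinates are distinct. Delete the box of $t$ and all dummy elements, but keep the boxes of the other hubs as empty regions. The antennas of the outer circle now end at the top, in the required order.

\subsubsection{Step~2: Routing.} We use the following standard form of channel routing.

\begin{lemma}\label{le:channel}
Consider terminals with distinct $x$-coordinates on the top and bottom sides of a rectangle. Every non-crossing perfect matching on them can be drawn inside the rectangle by disjoint paths, each consisting of a vertical, a horizontal, and a vertical segment.
\end{lemma}
\begin{proof}
Draw the pairs with both terminals on the same side close to that side, according to their nesting. They enclose no terminal of the remaining pairs, and the remaining pairs appear in the same order on both sides. Call one of these pairs \emph{rightward} if its bottom terminal is to the right of its top terminal, and \emph{leftward} otherwise. A rightward and a leftward pair have disjoint $x$-ranges. Among the rightward pairs, put the horizontal segments higher as the pairs go from left to right. Among the leftward pairs, put them lower. Then no two paths meet.
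\end{proof}

Let $H$ be the box of the hub of a child $f$ of $K$. The ports of $c_0$ lie on the top and bottom sides of $H$. Apply Lemma~\ref{le:matchings} with $c_0$ cut on the right side of $H$ for red, and on the left side for blue.

Choose a small rectangle $Z$ in the interior of $H$, to the right of all ports of $c_0$. Place scaled copies of the drawings of the holes in $Z$. Give them pairwise disjoint $x$-ranges, ordered from left to right by $\sigma_R$, and pairwise disjoint $y$-ranges, ordered from top to bottom by $\sigma_B$. As before, both sequences are read from the end of the block of $c_0$.

\paragraph{Red edges.} Take a horizontal strip $Z_R$ across $H$, above $Z$. Extend every red antenna vertically until it reaches $Z_R$. For each red gate, draw a vertical segment from $Z_R$ to a point below $Z$, in the appropriate gap between the $x$-ranges of the holes.

Counter-clockwise around $Z_R$ we meet the bottom ports of $c_0$ from left to right, then the holes and gates from left to right, and then the top ports of $c_0$ from right to left. This is the sequence $\sigma_R$. We draw $M$ in $Z_R$ by Lemma~\ref{le:channel}. We draw $M'$ below $Z$, using one horizontal segment per pair and placing outer pairs lower. A red edge has at most four vertical and three horizontal segments.

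\paragraph{Blue edges.} Take a vertical strip $Z_B$ across $H$, to the right of $Z$. Extend every blue antenna vertically, turn right, and continue to $Z_B$. Antennas on the top side of $H$ turn above $Z$, and those on the bottom side turn below $Z$. The antennas of a hole turn in a thin band directly above that hole. Within each group, antennas further to the right turn earlier, so no two of them cross. For each blue gate, draw a horizontal segment in the appropriate gap between the $y$-ranges of the holes. It runs from $Z_B$ to a point to the left of $Z$ and to the right of all ports of $c_0$.

From top to bottom along $Z_B$ we meet the top ports of $c_0$ from right to left, then the holes and gates, and then the bottom ports of $c_0$ from left to right. This is the sequence $\sigma_B$. We draw $M$ in $Z_B$ and $M'$ to the left of $Z$, using one vertical segment per pair, according to the nesting. A blue edge has at most five vertical and four horizontal segments.

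\medskip
None of the new segments enters the rectangle of a hole, and no two edges of the same color cross. We choose all free coordinates to be distinct. Then a red and a blue edge meet inside $H$ only where a horizontal segment properly crosses a vertical one.

\subsubsection{Step~3: Compaction.} Once the root has been processed, choose a point in the interior of the box of each vertex. These points, the corners of the boxes, and the endpoints of all segments have $O(n)$ distinct $x$-coordinates and $O(n)$ distinct $y$-coordinates. Replace each coordinate by its rank. As all segments are axis-parallel, this changes no incidence and no crossing.

Finally, replace the box of each vertex by its chosen point, and join this point by straight segments to the ends of the incident edges on the boundary of the box. These segments lie in the box and cause no crossings. They add at most one bend at each end of each edge.

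\begin{theorem}\label{th:quad}
Every \sefe\ of two graphs with $n$ vertices in total is equivalent to a \sefe\ on an $O(n)\times O(n)$ grid in which common edges have at most two bends, exclusive edges have at most ten bends, any two edges cross at most $31$ times, and all crossings are at right angles. Area $\Omega(n^2)$ is sometimes necessary.
\end{theorem}
\begin{proof}
The construction preserves the rotation system and the outer triangle, so the new \sefe\ is equivalent to the given one. Before Step~3, common, red, and blue edges have at most $0$, $6$, and $8$ bends, respectively. Step~3 adds at most two bends to each edge. Every crossing is between a horizontal and a vertical segment, so a red and a blue edge cross at most $4\cdot4+3\cdot5=31$ times.

For the lower bound, let $C$ contain $\Omega(n)$ disjoint nested triangles. Their bounding boxes are strictly nested, so width and height $\Omega(n)$ are needed, however many bends are allowed~\cite{dlt}.
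\end{proof}

\section{Conclusions}\label{se:conclusions}

We have shown that any two graphs that have a \sefe\ have one with few bends, few crossings, and small area at the same time. With straight common edges, the bounds of~\cite{fhk} on bends and crossings hold on a polynomial grid. If common edges may bend twice, quadratic area suffices, even with right-angle crossings.

We do not know whether the two results can be merged. Is quadratic area possible with straight common edges and a constant number of bends per exclusive edge? It would also be interesting to know whether fewer than six bends suffice in polynomial area. Our construction spends two bends on each chord, and this is what allows it to keep all edges inside a polygon that a single hole may almost fill.

\begin{thebibliography}{99}

\bibitem{angelini} Angelini, P., Geyer, M., Kaufmann, M., Neuwirth, D.: On a tree and a path with no geometric simultaneous embedding. J. Graph Algorithms Appl. 16(1), 37--83 (2012)

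\bibitem{bekos} Bekos, M.A., van Dijk, T.C., Kindermann, P., Wolff, A.: Simultaneous drawing of planar graphs with right-angle crossings and few bends. J. Graph Algorithms Appl. 20(1), 133--158 (2016)

\bibitem{survey} Bl\"asius, T., Kobourov, S.G., Rutter, I.: Simultaneous embedding of planar graphs. In: Handbook of Graph Drawing and Visualization, pp. 349--381. CRC Press (2013)

\bibitem{brass} Brass, P., Cenek, E., Duncan, C.A., Efrat, A., Erten, C., Ismailescu, D., Kobourov, S.G., Lubiw, A., Mitchell, J.S.B.: On simultaneous planar graph embeddings. Comput. Geom. 36(2), 117--130 (2007)

\bibitem{chan} Chan, T.M., Frati, F., Gutwenger, C., Lubiw, A., Mutzel, P., Schaefer, M.: Drawing partially embedded and simultaneously planar graphs. J. Graph Algorithms Appl. 19(2), 681--706 (2015)

\bibitem{dhandapani} Dhandapani, R.: Greedy drawings of triangulations. Discrete Comput. Geom. 43, 375--392 (2010)

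\bibitem{dlt} Dolev, D., Leighton, F.T., Trickey, H.: Planar embedding of planar graphs. Advances in Computing Research 2, 147--161 (1984)

\bibitem{ek} Erten, C., Kobourov, S.G.: Simultaneous embedding of planar graphs with few bends. J. Graph Algorithms Appl. 9(3), 347--364 (2005)

\bibitem{felsner} Felsner, S.: Convex drawings of planar graphs and the order dimension of 3-polytopes. Order 18, 19--37 (2001)

\bibitem{fz} Felsner, S., Zickfeld, F.: Schnyder woods and orthogonal surfaces. Discrete Comput. Geom. 40, 103--126 (2008)

\bibitem{fpr} Fink, S.D., Pfretzschner, M., Rutter, I.: A polynomial-time algorithm for 2-SEFE. arXiv:2612.28657 (2026)

\bibitem{fhk} Frati, F., Hoffmann, M., Kusters, V.: Simultaneous embeddings with few bends and crossings. In: Proc. GD 2015. arXiv:1508.07921

\bibitem{geyer} Geyer, M., Kaufmann, M., Vrt'o, I.: Two trees which are self-intersecting when drawn simultaneously. Discrete Math. 309(7), 1909--1916 (2009)

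\bibitem{grilli} Grilli, L., Hong, S.H., Kratochv\'{\i}l, J., Rutter, I.: Drawing simultaneously embedded graphs with few bends. In: Proc. GD 2014. LNCS, vol. 8871, pp. 40--51. Springer (2014)

\bibitem{mt} Mohar, B., Thomassen, C.: Graphs on Surfaces. Johns Hopkins University Press (2001)

\bibitem{rt} Rosenstiehl, P., Tarjan, R.E.: Rectilinear planar layouts and bipolar orientations of planar graphs. Discrete Comput. Geom. 1, 343--353 (1986)

\bibitem{schnyder} Schnyder, W.: Embedding planar graphs on the grid. In: Proc. SODA 1990, pp. 138--148 (1990)

\bibitem{tt} Tamassia, R., Tollis, I.G.: A unified approach to visibility representations of planar graphs. Discrete Comput. Geom. 1, 321--341 (1986)

\end{thebibliography}
\end{document}
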